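\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Length}{\operatorname{Length}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\Sph}{\mathbb S}
\newcommand{\grd}{g_{\rm rd}}

\title{\textbf{Fixed geodesics on $3$-spheres via compact fillings}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Shen and Zhang that a circle fixed
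by an isometric involution of a $3$-sphere with sectional curvature at
least one has length at most $2\pi$. After a slight rescaling, we fill the
sphere equivariantly by a compact manifold with nonnegative curvature
operator and a conical collar. The circle then bounds a totally geodesic
surface, and the Gauss--Bonnet formula gives the estimate. The filling is
built by repeating one step: run the Ricci flow on a closed manifold for a
short time, then interpolate explicitly on an annulus. No solitons, limit
spaces, or asymptotic charts are needed, and equivariance is automatic.
\end{abstract}

\section{Introduction}

How long can a closed geodesic in a $3$-sphere of curvature at least one
be, if it is fixed pointwise by a nontrivial isometric involution? Petrunin
asked whether the answer is $2\pi$, and Shen and Zhang
\cite[Theorem~1.1]{SZ} recently confirmed this. We give a simpler proof of
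their result.

\begin{theorem}\label{thm:main}
Suppose that $g$ is a smooth metric on $\Sph^3$ with $\sec_g\geq1$ and that
$\tau$ is an isometric involution of $g$. If $Y$ is a one-dimensional
component of the fixed-point set of $\tau$, then
\[
 \Length_g(Y)\leq2\pi.
\]
Equality holds for the half-turn of the unit sphere about a great circle.
\end{theorem}

We write $\cR_h$ for the curvature operator of a metric $h$, scaled so that
the unit round metric $\grd$ has $\cR=I$. On a $3$-manifold all bivectors
are decomposable, so the conditions $\sec_h\geq1$ and $\cR_h\geq I$
coincide there. The proof works in every dimension under the second
condition. It yields \cite[Theorem~1.2]{SZ}, where the manifold was also
assumed simply connected and the group finite.

\begin{theorem}\label{thm:fixed}
Let a group $G$ act by isometries on a closed connected manifold $(X^m,h)$
with $m\geq2$ and $\cR_h\geq I$. Then each component $Y$ of the fixed set
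$X^G$ of dimension $d\geq1$ satisfies $\Vol_h(Y)\leq\Vol(\Sph^d,\grd)$.
\end{theorem}

Only the case $d=1$ is at issue, as Bishop's inequality covers the others.
A compact connected surface with $K\geq0$ whose boundary has geodesic
curvature one has perimeter at most $2\pi$, by Gauss--Bonnet. We obtain
such a surface as a fixed set in the following manifold.

\begin{theorem}[Equivariant filling]\label{thm:filling}
Let a group $G$ act by isometries on a closed simply connected manifold
$(X^m,h)$ with $m\geq2$ and $\cR_h>I$. Then $X$ bounds a compact connected
Riemannian manifold $N$ with $\cR\geq0$, to which the action extends
isometrically, and which has a collar equivariantly isometric to
$\bigl((\frac12,1]\times X,\ dr^2+r^2h\bigr)$.
\end{theorem}

The mechanism is as follows. In the cone $dr^2+r^2h$, planes tangent to $X$
are positively curved and radial planes are flat. If the cone has been
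filled, then the Ricci flow, run for a short time $t$, gives the radial
planes a curvature of order $t$. This is enough room to change $h$
arbitrarily by an amount $t^2$ and return to an exact cone. The time $t$
can be chosen independently of the filling. Hence fillability is a locally
constant property of $h$, and it spreads from the round metrics to all
the metrics in Theorem~\ref{thm:filling}.

Two ideas are taken from earlier work. That of smoothing the cone
equivariantly and passing to a fixed surface is due to Shen and Zhang
\cite{SZ}. That of deforming $h$ to a round metric by Ricci flow and arguing
by continuity is due to Deruelle \cite{DeruelleGAFA}, who, following
Schulze and Simon \cite{SchulzeSimon}, smoothed cones by expanding
solitons. Chan, Lavoyer and Lee \cite[Section~5]{CLL} recently reproved
Deruelle's existence theorem by a continuity argument based on a stability
theorem for the Ricci flow. Two of our devices also have precedents.
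Cabezas-Rivas and Wilking \cite{CRW} doubled convex regions in order to
work with closed Ricci flows, and interpolation with a sign on the second
radial derivative appears in Perelman's gluing \cite{PerelmanGluing}.

The proof in \cite{SZ} rests on Deruelle's deformation, asymptotic and
compactness theories for expanders \cite{DeruelleGAFA,DeruellePisa} and on
the equivariant construction of Gianniotis and Schulze \cite{GS}. It then
has to recover the group action on a limit soliton, by tracking charts at
infinity and using analytic continuation. We use none of this, and we do
not construct the soliton of \cite[Theorem~1.3]{SZ}. Our analytic inputs
are three general facts about Ricci flow on closed manifolds: convergence
under positive curvature operator, pseudolocality, and Shi's estimates.
Theorem~\ref{thm:main} needs them only in dimensions three and four.

Section~\ref{sec:prelim} states these facts and two curvature formulas.
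Theorem~\ref{thm:filling} is proved in Section~\ref{sec:filling}, and
Theorems~\ref{thm:fixed} and~\ref{thm:main} are deduced in
Section~\ref{sec:fixed}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Cylinders, cones, and fillings}

For a metric $g$, let $Q_g(\omega)=\langle\cR_g\omega,\omega\rangle_g$.
The coefficients of this quadratic form on bivectors are the components of
the curvature tensor, so they are smooth functions of the $2$-jet of $g$.

Consider the product of an interval with $X$, and let primes denote
derivatives in the interval coordinate $r$. For a metric $g=dr^2+g_r$ and a
vector $v\in TX$, the radial curvature equation reads
\begin{equation}\label{eq:radial}
 Q_g(\partial_r\wedge v)
 =-\tfrac12\,g_r''(v,v)+\tfrac14\,|g_r'(v,\cdot)|_{g_r}^2 .
\end{equation}
For a warped product $g=dr^2+f(r)^2h$, the curvature operator is block
diagonal:
\begin{equation}\label{eq:warped}
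 \cR_g=\frac{\cR_h-(f')^2I}{f^2}\ \text{ on }\Lambda^2TX,
 \qquad
 \cR_g=-\frac{f''}{f}\,I\ \text{ on }\partial_r\wedge TX.
\end{equation}
Both formulas are standard; see \cite[Chapters~3 and~4]{Petersen}. In
particular, the cone metric $\bar h=dr^2+r^2h$ has $\cR\geq0$ when
$\cR_h\geq I$. Its Ricci tensor is the pullback from $X$ of
\[
 P_h=\Ric_h-(m-1)h .
\]

Fix a smooth action of $G$ on a closed connected manifold $X^m$, $m\geq2$.
On any cylinder over $X$, the group acts through the factor $X$. Let $\cP$
be the space of $G$-invariant metrics on $X$ with $\cR_h>I$, with the
$C^\infty$ topology.

\begin{definition}
A \emph{filling} of $h\in\cP$ is a compact connected Riemannian manifold
with $\cR\geq0$ and an isometric $G$-action, whose boundary $\{b\}\times X$
has a collar equivariantly isometric to $((a,b]\times X,\bar h)$ for some
$0<a<b$. We call $h$ \emph{fillable} if it has a filling.
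\end{definition}

By rescaling a filling and attaching a further piece of the cone, we can
prescribe $a$ and $b$ at will.

\subsection{Convergence and local estimates for the Ricci flow}

In this subsection $M^n$ is closed and connected, $n\geq2$, and $g(t)$ is a
solution of $\partial_tg=-2\Ric$ on $M$. Solutions are unique
\cite{Hamilton3}, so an isometry of $g(0)$ is an isometry of every $g(t)$.

\begin{theorem}[Convergence]\label{thm:convergence}
Suppose that $\cR_{g(0)}\geq0$ everywhere and $\cR_{g(0)}>0$ at some point.
Then the maximal existence time $T$ is finite, $\cR_{g(t)}>0$ for $0<t<T$,
and $g(t)/\bigl(2(n-1)(T-t)\bigr)$ converges smoothly to a metric of
constant curvature one as $t\to T$. In particular, $|\Rm|(x,t)\to\infty$ as
$t\to T$ for every $x\in M$.
\end{theorem}

Positivity for $t>0$ is Hamilton's strong maximum principle
\cite[Section~8]{Hamilton4}. Convergence is due to Hamilton for $n=2,3,4$
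\cite{Hamilton2,Hamilton3,Hamilton4} and to B\"ohm and Wilking \cite{BW} in
higher dimensions; see \cite{Brendle} for this formulation.

\begin{theorem}[Pseudolocality]\label{thm:pseudo}
Given $v_0>0$, there is $\eta=\eta(n,v_0)>0$ with the following property.
Let $g(t)$ be defined for $0\leq t\leq t_1$, where $t_1\leq(\eta r_0)^2$.
Suppose that, at time zero, $|\Rm|\leq r_0^{-2}$ on $B(x,r_0)$ and
$\Vol B(x,r_0)\geq v_0r_0^n$. Then $|\Rm|(x,t)\leq(\eta r_0)^{-2}$ for
$0\leq t\leq t_1$.
\end{theorem}

This is Perelman's theorem \cite[Section~10.3]{Perelman}, in the form
proved by Lu \cite[Theorem~2 of the arXiv version]{Lu}.

\begin{theorem}[Derivative estimates]\label{thm:shi}
Suppose that $|\Rm|\leq\Lambda$ on $B_{g(0)}(x,r_0)\times[0,t_1]$, and that
$|\nabla^j\Rm|\leq\Lambda$ on this ball at time zero for all $j\leq4$. Then
$|\nabla^j\Rm|(x,t)\leq C(n,\Lambda,r_0,t_1)$ for $j\leq4$ and
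$0\leq t\leq t_1$.
\end{theorem}

This is the version of Shi's local estimates \cite{Shi} with initial
derivative bounds; see \cite[Theorem~3.29]{MT}.

\section{Equivariant filling}\label{sec:filling}

Fix $h_0\in\cP$. Norms on $X$ are taken with respect to $h_0$, and norms on
cylinders with respect to $dr^2+h_0$. Choose $\kappa>0$ and a neighborhood
$\cU\subset\cP$ of $h_0$ which is bounded in $C^6$ and on which
\[
 \tfrac12h_0\leq h\leq2h_0,\qquad \cR_h\geq(1+\kappa)I .
\]
Then $P_h\geq\kappa h$ for $h\in\cU$. In the next two subsections, the
positive constants $c,C$ and the constants in $O(\cdot)$ may change from
line to line. They depend only on $h_0$, $\kappa$, $\cU$ and fixed
auxiliary functions of $r$. They do not depend on $t$, on $h\in\cU$, or on
the choice of a filling.

\subsection{Flowing a filling for a uniform time}

\begin{lemma}\label{lem:flow}
There are $t_0,C>0$ such that the following holds for every fillable
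$h\in\cU$. There is a compact connected $G$-manifold with boundary
$\{2\}\times X$ and equivariant collar $[1,2]\times X$, carrying invariant
metrics $g(t)$, $0\leq t\leq t_0$, with $\cR_{g(t)}\geq0$ and
\begin{equation}\label{eq:taylor}
 \bigl\|g(t)-\bar h+2tP_h\bigr\|_{C^2([1,2]\times X)}\leq Ct^2 .
\end{equation}
\end{lemma}

\begin{proof}
Take a filling of $h$ with conical collar $(\frac14,3]\times X$. Choose a
smooth concave function $f$ on $(\frac14,5]$ that equals $r$ for $r\leq3$
and is constant for $r\geq4$. Attach $[3,5]\times X$ with the metric
$dr^2+f^2h$, and double the result along $r=5$. This gives a closed
connected manifold $M$ with an isometric $G$-action. Since $0\leq f'\leq1$,
formula \eqref{eq:warped} shows that $\cR\geq0$ on $M$, and that $\cR>0$
wherever $f''<0$. Let $g(t)$, $0\leq t<T$, be the maximal Ricci flow
starting from this metric. It is $G$-invariant, and
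Theorem~\ref{thm:convergence} applies to it.

There are $r_0\in(0,\frac14)$ and $v_0>0$, depending only on $\cU$, for
which the initial hypotheses of Theorem~\ref{thm:pseudo} hold at every
point of $[\frac12,\frac52]\times X$. Indeed, the balls in question lie in
the conical collar, where the metric is $\bar h$. Put $t_0=(\eta r_0)^2$.
Then
\[
 |\Rm|\leq t_0^{-1}\quad\text{on }[\tfrac12,\tfrac52]\times X,
 \quad\text{for all }t\leq t_0\text{ with }t<T.
\]
The curvature blows up at every point of $M$ as $t\to T$, so $T>t_0$.
The $C^6$ bound on $\cU$ controls $\nabla^j\Rm$ on the collar at time zero
for $j\leq4$. Theorem~\ref{thm:shi} therefore gives $|\nabla^j\Rm|\leq C$
on $[1,2]\times X$ for $j\leq4$ and $t\leq t_0$.

On this set the metrics $g(t)$ are uniformly equivalent to $\bar h$. The
difference $\Gamma$ between the connections of $g(t)$ and $\bar h$ vanishes
at $t=0$, and $\partial_t\Gamma$ is a contraction of $\nabla\Ric$.
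Integrating in $t$ bounds first $\Gamma$ and then its first derivatives.
It follows that
\[
 \partial_t^2g=-2\,\partial_t\Ric=-2\Delta\Ric+\Rm*\Rm
\]
is uniformly bounded in $C^2([1,2]\times X)$. Since $g(0)=\bar h$ and
$\partial_tg(0)=-2P_h$ there, Taylor's formula gives \eqref{eq:taylor}.
The required manifold is the part of the original filling enclosed by
$\{2\}\times X$.
\end{proof}

\subsection{Openness and closedness}

\begin{proposition}\label{prop:step}
There is $\delta>0$ such that, if $h\in\cU$ is fillable, then so is every
$\tilde h\in\cP$ with $\|\tilde h-h\|_{C^2}\leq\delta$.
\end{proposition}

\begin{proof}
We shall take $\delta=t^2$ for a small $t\in(0,t_0]$ that depends only on
$\cU$. Let $g(t)$ be given by Lemma~\ref{lem:flow}, and suppose that
$\|\tilde h-h\|_{C^2}\leq t^2$.

\medskip
\emph{Step 1: a convex family of tensors.}
Fix two smooth functions on $[1,6]$. The first is a cutoff $\beta$ with
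values in $[0,1]$, equal to $0$ near $r=1$ and to $1$ for $r\geq\frac32$.
The second is a convex function $u$ with
\[
 u=1/r\ \text{ on }[1,2],\qquad u=0\ \text{ on }[5,6].
\]
Such a function exists because the tangent line to $1/r$ at $r=2$ reaches
zero at $r=4<5$. For $\varepsilon>0$, define symmetric tensors on $X$ by
\[
 U(r)=u(r)P_h+\varepsilon\,\frac{\beta(r)}{r}\,h .
\]
On $[1,2]$ we have $u''\geq\frac14$, so
$U''\geq\bigl(\frac\kappa4-\varepsilon\max|(\beta/r)''|\bigr)h$. On $[2,6]$
we have $U''\geq2\varepsilon r^{-3}h$. Thus we can fix $\varepsilon$,
depending only on $\kappa$ and $\beta$, so that
\begin{equation}\label{eq:convex}
 U''\geq c\,h\quad\text{on }[1,6].
\end{equation}

\emph{Step 2: the interpolation.}
On $A=[1,6]\times X$ set
\begin{equation}\label{eq:glue}
 \hat g=(1-\beta)\,g(t)
 +\beta\,\bigl(dr^2+(r^2-2\varepsilon t)\,\tilde h-2t\,r\,u\,P_h\bigr).
\end{equation}
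This tensor is $G$-invariant. It equals $g(t)$ near $r=1$, and it equals
$dr^2+(r^2-2\varepsilon t)\tilde h$ for $r\geq5$. We compare it with
\[
 g^*=dr^2+g_r,\qquad g_r=r^2h-2t\,r\,U(r).
\]
Since $ru=1$ on the support of $1-\beta$, we have
\[
 \hat g-g^*=(1-\beta)\bigl(g(t)-\bar h+2tP_h\bigr)
 +\beta\,(r^2-2\varepsilon t)(\tilde h-h).
\]
By \eqref{eq:taylor} and the assumption on $\tilde h$, it follows that
\begin{equation}\label{eq:close}
 \|\hat g-g^*\|_{C^2(A)}\leq Ct^2,\qquad
 \|\hat g-\bar h\|_{C^2(A)}\leq Ct .
\end{equation}
In particular, $\hat g$ and $g^*$ are metrics when $t$ is small.

\medskip
\emph{Step 3: the curvature of $\hat g$ is positive on $A$.}
Let $v\in TX$. Substituting $g_r'=2rh-2t(U+rU')$ and
$g_r^{-1}=r^{-2}\bigl(h^{-1}+2tr^{-1}h^{-1}Uh^{-1}\bigr)+O(t^2)$, we find
\begin{align*}
 -\tfrac12\,g_r''(v,v)&=\bigl(-h+2tU'+trU''\bigr)(v,v),\\
 \tfrac14\,|g_r'(v,\cdot)|^2_{g_r}&=\bigl(h-2tU'\bigr)(v,v)+O(t^2)|v|^2 .
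\end{align*}
By \eqref{eq:radial}, the sum of these is
$Q_{g^*}(\partial_r\wedge v)=trU''(v,v)+O(t^2)|v|^2$. Now
\eqref{eq:convex} and the first estimate in \eqref{eq:close} give
\begin{equation}\label{eq:gain}
 Q_{\hat g}(\partial_r\wedge v)\geq(ct-Ct^2)\,|v|^2 .
\end{equation}

Write an arbitrary bivector as $\omega=\alpha+\partial_r\wedge v$ with
$\alpha\in\Lambda^2TX$. By \eqref{eq:warped}, the form $Q_{\bar h}$ has no
mixed terms and satisfies $Q_{\bar h}(\alpha)\geq c|\alpha|^2$. By the
second estimate in \eqref{eq:close}, $Q_{\hat g}=Q_{\bar h}+O(t)$. We use
this for the tangential and mixed terms, and \eqref{eq:gain} for the radial
term:
\[
 Q_{\hat g}(\omega)\geq
 (c-Ct)\,|\alpha|^2-Ct\,|\alpha||v|+(ct-Ct^2)\,|v|^2 .
\]
The product of the two diagonal coefficients is $c^2t+O(t^2)$, whereas the
square of the mixed coefficient is $C^2t^2$. So the right side is positive
definite for small $t>0$. Fix such a $t$, depending only on $\cU$. Then
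$\cR_{\hat g}>0$ on $A$.

\medskip
\emph{Step 4: return to an exact cone.}
For $5\leq r\leq6$ we have $\hat g=dr^2+f^2\tilde h$ with
$f=\sqrt{r^2-2\varepsilon t}$. Here $f'>1$ and $f''<0$. Moreover,
$\cR_{\tilde h}>f'(6)^2I$ by Step~3 and \eqref{eq:warped}. Extend $f$ to a
smooth concave function on $[5,8]$ with $f'=1$ on $[7,8]$. On $[6,8]$ we
then have $1\leq f'\leq f'(6)$, so $dr^2+f^2\tilde h$ has $\cR\geq0$. On
$[7,8]\times X$ this metric is the cone over $\tilde h$, with $f$ as radial
coordinate.

Take $g(t)$ on the region enclosed by $\{1\}\times X$, then $\hat g$ on
$A$, and then $dr^2+f^2\tilde h$ on $[6,8]\times X$. These pieces form a
smooth invariant metric, which is a filling of $\tilde h$.
\end{proof}

Consider a neighborhood of $h_0$ in $\cU$ whose $C^2$-diameter is less than
$\delta$. By Proposition~\ref{prop:step}, either all of its members are
fillable or none is. Since $h_0$ was arbitrary, \emph{the fillable metrics
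form an open and closed subset of $\cP$.}

\subsection{A path to a round metric}

\begin{proof}[Proof of Theorem~\ref{thm:filling}]
It is enough to join $h$ within $\cP$ to a fillable metric. Let $h(t)$,
$0\leq t<T$, be the maximal Ricci flow on $X$ with $h(0)=h$. By
Theorem~\ref{thm:convergence}, the family $k(t)=Th(t)/(T-t)$ extends to a
continuous path on $[0,T]$. It consists of invariant metrics with $\cR>0$,
starts at $h$, and ends at a metric of constant curvature. By compactness
there is $\lambda\in(0,1)$ with $\cR_{k(t)}>\lambda^2I$ for all
$t\in[0,T]$. Follow $s^2h$ as $s$ decreases from $1$ to $\lambda$, and then
follow $\lambda^2k(t)$. This path stays in $\cP$ and ends at a metric of
constant curvature greater than one.

As $X$ is simply connected, the endpoint is isometric to
$(\Sph^m,a^2\grd)$ with $0<a<1$, and under this isometry $G$ acts
orthogonally. Choose a smooth concave function $f$ on $[0,1]$ with $f(r)=r$
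near $0$ and $f'=a$ near $1$. By \eqref{eq:warped}, the metric
$dr^2+f^2\grd$ on the closed unit ball has $\cR\geq0$. It is invariant
under the orthogonal group. Near the boundary it is the cone over
$a^2\grd$, with radial coordinate $f/a$. Thus the endpoint is fillable, and
hence so is $h$.
\end{proof}

\section{Fixed components and the Gauss--Bonnet formula}\label{sec:fixed}

\subsection{The fixed surface of a filling}

Recall that each component of the common fixed set of a family of
isometries is a closed, totally geodesic submanifold
\cite[Chapter~II, Theorem~5.1]{Kobayashi}.

\begin{lemma}\label{lem:GB}
If $h\in\cP$ is fillable, then every one-dimensional component $Y$ of $X^G$
has length at most $2\pi$.
\end{lemma}

\begin{proof}
Let $N$ be a filling with collar $(\frac12,1]\times X$. The fixed set $N^G$
meets the collar in $(\frac12,1]\times X^G$. Let $\Sigma$ be the component
of $N^G$ containing $(\frac12,1]\times Y$. It is a compact connected
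totally geodesic surface, so its Gauss curvature $K$ is nonnegative. Its
boundary is a union of circles of $X^G$, one of which is $Y$. Near each of
them the metric of $\Sigma$ is $dr^2+r^2ds^2$, so $\partial\Sigma$ has
geodesic curvature one. A compact connected surface with nonempty boundary,
orientable or not, has Euler characteristic at most one. Therefore
\[
 \Length_h(Y)\leq\Length(\partial\Sigma)
 =2\pi\chi(\Sigma)-\int_\Sigma K\,dA\leq2\pi. \qedhere
\]
\end{proof}

\subsection{Proofs of the volume and length bounds}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
If $d\geq2$, then $Y$ is a closed manifold with $\sec\geq1$, and Bishop's
inequality applies. Let $d=1$, and suppose first that $X$ is simply
connected. For $0<s<1$ the metric $s^2h$ lies in $\cP$, so it is fillable
by Theorem~\ref{thm:filling}. Lemma~\ref{lem:GB} gives
$s\Length_h(Y)\leq2\pi$, and we let $s\to1$.

In general, the universal cover $\widetilde X$ is compact by Myers's
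theorem. Pick a point $\tilde y$ over $Y$, and lift each element of $G$ to
the isometry of $\widetilde X$ that fixes $\tilde y$. Let $\widetilde Y$ be
the component of the preimage of $Y$ through $\tilde y$. Uniqueness of path
lifting shows that $\widetilde Y$ is fixed pointwise. It is a component of
$\widetilde X^G$, because $\widetilde X^G$ projects into $X^G$. Since
$\widetilde Y$ covers $Y$, we obtain
$\Length(Y)\leq\Length(\widetilde Y)\leq2\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypothesis $\sec_g\geq1$ means that $\cR_g\geq I$, so the inequality is
the case $m=3$, $d=1$, $G=\langle\tau\rangle$ of Theorem~\ref{thm:fixed}.
The fixed set of $\operatorname{diag}(1,1,-1,-1)$ on the unit sphere is a
great circle, whose length is $2\pi$.
\end{proof}

\end{document}
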